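\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A'}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmBp}{Theorem B'}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corA}{Corollary A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\PSH}{\operatorname{PSH}}

\begin{document}

\title[Volume increments of big classes]{Volume increments of big classes
and a short proof of Witt Nystr\"om's theorems on restricted volumes and
normal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witt Nystr\"om proved that on a compact K\"ahler $n$-fold the derivative of
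the volume of a big class $\alpha$ along a hypersurface $Y$ meeting its
K\"ahler locus is $n$ times the restricted volume. He deduced that a compact
K\"ahler manifold can be degenerated to the normal bundle of a submanifold
with arbitrarily small loss of volume. We give a short proof of these
theorems. It rests on one inequality: the increment
$\vol(\alpha)-\vol(\alpha-t\{Y\})$ does not decrease when we add to $\alpha$
a K\"ahler class, or an effective divisor not containing $Y$. The inequality
comes from comparing two envelopes. It traps the increment between increments
of K\"ahler classes on blow-ups, and these are polynomials in $t$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Degenerating to a normal bundle}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$ and
$Y\subset X$ a submanifold; all manifolds are taken to be connected. Blowing
up $Y\times\{0\}$ in $X\times\mathbb P^1$ gives a family
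$\mathcal X\to\mathbb P^1$ with a $\mathbb C^*$-action, whose fiber $X_\tau$
is $X$ for $\tau\ne0$. If we remove from the zero fiber the strict transform
$\tilde X$ of $X\times\{0\}$, what remains is the normal bundle $N_{Y|X}$.
The following two theorems are due to Witt Nystr\"om \cite{WN24}.

\begin{thmA}
Let $\epsilon>0$. Then some $\mathbb C^*$-equivariant smooth modification of
$\mathcal X$ with center in $\tilde X$ carries an $S^1$-invariant K\"ahler
form $\Omega$ with $\Omega_{|X_1}=\omega$ and
$$\int_{N_{Y|X}}\Omega^n\ge(1-\epsilon)\int_X\omega^n.$$
\end{thmA}

\begin{thmB}
The manifold $\mathcal X$ carries an $S^1$-invariant closed positive
$(1,1)$-current $\Omega$, with locally bounded potentials off $\tilde X$,
such that $\Omega_{|X_1}=\omega$ and
$$\int_{N_{Y|X}}\Omega^n=\int_X\omega^n.$$
\end{thmB}

\subsection{Other degenerations}\label{Sec:other}

More generally, let $\mathcal Z\to X\times\mathbb P^1$ be a smooth K\"ahler
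modification with center in $X\times\{0\}$, whose zero fiber
$\sum_{i=0}^r m_iZ_i$ has simple normal crossing support. Put
$D:=\sum_{i>0}m_iZ_i$ and $Z:=Z_0\setminus D$. We speak of the
\emph{equivariant case} when the $\mathbb C^*$-action lifts to $\mathcal Z$.

\begin{thmAp}
Let $\epsilon>0$. Then some smooth modification $\mathcal Z'$ of $\mathcal Z$
with center in $D$ carries a K\"ahler form $\Omega$ with
$\Omega_{|X_1}=\omega$ and $m_0\int_Z\Omega^n\ge(1-\epsilon)\int_X\omega^n$.
In the equivariant case we can arrange that the action lifts to $\mathcal Z'$
and that $\Omega$ is $S^1$-invariant.
\end{thmAp}

\begin{thmBp}
The manifold $\mathcal Z$ carries a closed positive $(1,1)$-current $\Omega$,
with locally bounded potentials off $D$, such that $\Omega_{|X_1}=\omega$ and
$m_0\int_Z\Omega^n=\int_X\omega^n$. In the equivariant case $\Omega$ can be
taken $S^1$-invariant.
\end{thmBp}

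For $m_0=1$ these are the theorems of the same name in \cite{WN24}. Theorems
A and B are the case $\mathcal Z=\mathcal X$, $D=\tilde X$.

\subsection{Volumes of big classes}

From now on \emph{current} means closed positive $(1,1)$-current. A
\emph{K\"ahler current} is one that dominates a K\"ahler form, and a class
$\alpha\in H^{1,1}(X,\mathbb R)$ is \emph{big} if it contains one. A current
$T$ has \emph{analytic singularities} if there are $a>0$ and a coherent ideal
$\mathcal I$ such that the local potentials of $T$ have the form
$a\ln\sum|f_i|^2+g$, with the $f_i$ generating $\mathcal I$ and $g$
bounded.\footnote{In \cite{WN24} the term $g$ is required to be smooth, and
Demailly's regularization theorem is quoted accordingly. Our proof of Theorem
C reads the same under either convention.} We write $E_T$ for the zero set of
$\mathcal I$.

\begin{definition}
Let $\alpha$ be big, and let $T$ range over the K\"ahler currents in $\alpha$
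with analytic singularities. The \emph{K\"ahler locus} of $\alpha$ is
$K(\alpha):=\bigcup_T(X\setminus E_T)$. The \emph{volume} of $\alpha$, and
its \emph{restricted volume} along an irreducible hypersurface $Y$ meeting
$K(\alpha)$, are
$$\vol(\alpha):=\sup_T\int_{X\setminus E_T}T^n,\qquad
\vol_{X|Y}(\alpha):=\sup_T\int_{Y_{\rm reg}\setminus E_T}T^{n-1}.$$
\end{definition}

We denote by $[Y]$ the current of integration along $Y$ and by $\{Y\}$ its
class. Our main object is the increment
$$\Delta^Y_t(\alpha):=\vol(\alpha)-\vol(\alpha-t\{Y\}),\qquad t>0.$$

\begin{thmC}
Let $\alpha$ be a big class and $Y$ an irreducible hypersurface, smooth or
not, that meets $K(\alpha)$. Then
\begin{equation}\label{eq:main}
\lim_{(\beta,t)\to(\alpha,0+)}\frac{\Delta^Y_t(\beta)}{t}
=n\vol_{X|Y}(\alpha).
\end{equation}
In particular, taking $\beta=\alpha$ and $\beta=\alpha+t\{Y\}$,
$$\frac{d}{dt}\Big|_{t=0}\vol(\alpha+t\{Y\})=n\vol_{X|Y}(\alpha).$$
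\end{thmC}

For smooth $Y$ the last formula is \cite[Theorem C]{WN24}, the result on
which the rest of that paper depends. It has the following consequence, also
noted there.

\begin{corA}
For irreducible hypersurfaces $Y_1,\dots,Y_m$ meeting $K(\alpha)$, the number
$\sum_i\vol_{X|Y_i}(\alpha)$ depends only on $\alpha$ and on the class
$\sum_i\{Y_i\}$.
\end{corA}

\subsection{On the proof of Theorem C}

There are three steps. Call a current \emph{tame} if its potentials are
locally bounded outside a proper analytic subset, and let $\nu_Y$ denote the
generic Lelong number along $Y$. Step 1 is the following inequality.

\begin{thmD}
Let $Y$ be an irreducible hypersurface and $t>0$. Suppose that
$\alpha-t\{Y\}$ is big and that $\beta-\alpha$ contains a tame current $S$
with $\nu_Y(S)=0$. Then
$$\Delta^Y_t(\alpha)\le\Delta^Y_t(\beta).$$
\end{thmD}

The algebraic model is that multiplication by a section of $M$ which does not
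vanish identically on $Y$ embeds $H^0(L)/H^0(L-kY)$ in
$H^0(L+M)/H^0(L+M-kY)$. In our proof an inequality between the
Monge-Amp\`ere measures of two envelopes plays the role of this embedding.

Near a K\"ahler class $\kappa$ the volume is the top self-intersection, so
\begin{equation}\label{eq:kahler}
\lim_{(\kappa',t)\to(\kappa,0+)}\frac{\Delta^Y_t(\kappa')}{t}
=n\,\kappa^{n-1}\cdot\{Y\}.
\end{equation}
The other two steps use Theorem D to compare $\beta$ with K\"ahler classes on
blow-ups. In Step 2 we resolve a K\"ahler current in $\alpha$, and this gives
the lower bound in \eqref{eq:main}. In Step 3 we resolve a current that lies
in a slightly larger class and is \emph{less} singular than every current in
$\beta$. Its divisorial part can be subtracted from the pullback of $\beta$
without changing the increment, and what is left lies below a K\"ahler class.
This gives the upper bound. In both steps the blow-up is fixed before
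$t\to0$, so no estimate has to be uniform over blow-ups.

\subsection{On the proofs of Theorems A and B}

We deduce Theorems A' and B', and with them A and B, in Section
\ref{Sec:def}. Here we follow the plan of \cite{WN24}, with all details
supplied: we choose a big class on $\mathcal Z$ whose currents all dominate
$[D]$, and apply Theorem C to $Z_0$ and to $X_1$.

\subsection{Related work}

\subsubsection{Earlier proofs}

For line bundles Theorem C is due to Boucksom-Favre-Jonsson \cite{BFJ} and
Lazarsfeld-Musta\c{t}\u{a} \cite{LM}. Witt Nystr\"om's proof \cite{WN24}
takes place on the deformation to the normal cone. It uses a Monge-Amp\`ere
formula for partial Legendre transforms, the description of Monge-Amp\`ere
measures on contact sets, and a Laplacian estimate for envelopes.

Vu \cite{Vu} gave a second proof, based on a refinement of the Morse
inequality of \cite{WN19} and on his theory of relative non-pluripolar
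products. His theorem allows singular divisors. It also covers divisors that
miss $K(\alpha)$, which we do not consider.

Tosatti \cite{Tos} has recently proved the transcendental Morse inequality
conjectured in \cite{BDPP}, using the Calabi-Yau theorem and a Hahn-Banach
argument. By the methods of \cite{BDPP,BFJ} (see Boucksom's appendix to
\cite{WN19}), it implies orthogonality of Zariski decompositions and
differentiability of the volume in every direction. A further argument from
\cite{BFJ} then identifies the derivative along a divisor with the restricted
volume. This is a third route to Theorem C, and it proves much more.

The proof below needs no Morse inequality, orthogonality, Calabi-Yau theorem,
regularity of envelopes or concavity of $\vol^{1/n}$. It uses only the
foundational facts recalled in Section \ref{Sec:prel}.

\subsubsection{Envelopes and mass inequalities}

Step 1 builds on an idea of Witt Nystr\"om \cite{WN19}, also used in
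\cite{WN24,Vu}: let obstacles decrease to a function with a pole along $Y$,
and control the Monge-Amp\`ere measures of their envelopes by a pointwise
upper bound. In \cite{WN19} the bound is an explicit smooth form. Here it is
the Monge-Amp\`ere measure of a second envelope, in another class.

Theorem D is also close to the volume diamond inequality of
Darvas-Di~Nezza-Lu \cite{DDL} for singularity types in a fixed class. The
case where $S$ is an effective divisor follows from their inequality, though
we do not use this.

\section{Preliminaries}\label{Sec:prel}

The material in this section is standard. If $\theta$ is a smooth form in
$\alpha$, the currents in $\alpha$ are the $T=\theta+dd^cu$ with
$u\in\PSH(X,\theta)$. For currents $T,T'$ with potentials $u,u'$, possibly in
different classes, we write $T\succeq T'$ if $u\ge u'-C$ for a constant $C$.
A current $T\in\alpha$ has \emph{minimal singularities} if $T\succeq T'$ for
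all currents $T'\in\alpha$. Divisors have real coefficients.

\subsection{Lelong numbers}

The number $\nu_Y(T)$ is additive in $T$, and $T\succeq T'$ implies
$\nu_Y(T)\le\nu_Y(T')$. If $G=\sum a_iY_i$ is an effective divisor with
distinct irreducible components $Y_i$, then $T\ge[G]$ if and only if
$\nu_{Y_i}(T)\ge a_i$ for all $i$ \cite{Siu}.

\subsection{Monge-Amp\`ere measures}

For a locally bounded $\theta$-psh function $u$ on an open set, let
$\MA_\theta(u):=(\theta+dd^cu)^n$ be the Bedford-Taylor measure. It does not
charge proper analytic subsets, and it is weakly continuous along decreasing
sequences with locally bounded limit \cite{BT82}. If $u\le v$ are two such
functions, then
\begin{equation}\label{eq:contact}
\mathbf 1_{\{u=v\}}\MA_\theta(u)\le\MA_\theta(v).
\end{equation}
Indeed, by plurifine locality \cite{BT87} the left side is at most
$\MA_\theta(\max(u+\epsilon,v))$, and we let $\epsilon$ decrease to $0$.

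The \emph{mass} $\int_XT^n$ of a tame current is the integral of $T^n$ over
any dense Zariski open set where its potential is locally bounded. We use the
following from \cite[Theorem 1.16 and Proposition 1.18]{BEGZ}.

\begin{theorem}\label{thm:mass}
If $T\succeq T'$ are tame currents in the same class, then
$\int_XT'^n\le\int_XT^n<\infty$. In a big class $\alpha$ the currents with
minimal singularities are tame and have mass $\vol(\alpha)$.
\end{theorem}

Adding $[G]$ to a tame current does not change its mass. So if $G$ is
effective and $\alpha-\{G\}$ is big, then
\begin{equation}\label{eq:volG}
\vol(\alpha-\{G\})=\max\Big\{\int_XT^n:\ T\in\alpha\text{ tame},\
T\ge[G]\Big\}.
\end{equation}

\subsection{Envelopes}

Put $P_\theta(f):=\sup\{w\in\PSH(X,\theta):w\le f\}$.

\begin{lemma}\label{lem:env}
Let $[\theta]$ be big and $f=g-\phi$, with $g$ continuous and $\phi$
quasi-psh. Then $P:=P_\theta(f)$ is $\theta$-psh with minimal singularities.
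On any open set where $P$ is locally bounded, $\MA_\theta(P)$ is carried by
$\{P=f\}$.
\end{lemma}

\begin{proof}
The competitors have integrals bounded above by that of $f$, so they are
uniformly bounded above. Hence the upper regularization $P^*$ is
$\theta$-psh. The inequality $P^*+\phi\le g$ holds almost everywhere, hence
everywhere, so $P^*=P$. Since $f$ is bounded below, $P$ has minimal
singularities.

The last claim is the usual balayage argument. Suppose that $P(x)<f(x)$ and
that $P$ is bounded near $x$, and write $\theta=dd^c\rho$ there. As $P$ is
upper and $f$ is lower semicontinuous, there are a constant $b$ and a small
ball $B\ni x$ with $P+\rho<b<f+\rho$ on $\overline B$. By
\cite[Proposition 9.1]{BT82} there is a $\theta$-psh function $\tilde P\ge P$,
equal to $P$ outside $B$, with $\MA_\theta(\tilde P)=0$ in $B$. The maximum
principle gives $\tilde P+\rho\le b$ in $B$. Thus $\tilde P\le f$, and so
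$\tilde P=P$.
\end{proof}

\subsection{Regularization}

We need Demailly's theorem \cite{Dem92} in the following form.

\begin{theorem}\label{thm:dem}
For every current $T'\in\alpha$ and every $\epsilon>0$ there is a K\"ahler
current $T\in\alpha+\epsilon[\omega]$ with analytic singularities such that
$T\succeq T'$. If $T'$ has bounded potential, then $\alpha$ is nef.
\end{theorem}

We also need that, when $Y$ meets $K(\alpha)$,
\begin{equation}\label{eq:usc}
\limsup_{\epsilon\to0+}\vol_{X|Y}(\alpha+\epsilon[\omega])
\le\vol_{X|Y}(\alpha)
\end{equation}
(compare \cite{Mat}). To see this, fix $T_0\in\alpha$ with analytic
singularities such that $Y\not\subset E_{T_0}$ and $T_0\ge\delta\omega$, where
$\delta>0$. Let $T\in\alpha+\epsilon[\omega]$ be a K\"ahler current with
analytic singularities. For $\lambda>\epsilon/\delta$ the current
$T+\lambda T_0-\epsilon\omega\in(1+\lambda)\alpha$ dominates $T$. It has
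analytic singularities whenever the exponents $a$ of $T$ and $\lambda T_0$
are commensurable, hence for a dense set of $\lambda$. By homogeneity,
$\vol_{X|Y}(\alpha+\epsilon[\omega])
\le(1+\epsilon/\delta)^{n-1}\vol_{X|Y}(\alpha)$.

\subsection{Blow-ups}\label{Sec:blow}

Let $\pi:X'\to X$ be a composition of blow-ups with smooth centers, and let
$Y'$ be the strict transform of an irreducible hypersurface $Y$. There is an
effective exceptional divisor $F$ such that $\pi^*[\omega]-\{F\}$ is K\"ahler
\cite[Lemma 3.5]{DP}. In particular, pullbacks of big classes are big.

\begin{lemma}\label{lem:blow}
Let $t>0$ and let $\beta-t\{Y\}$ be big. Let $E$ be an effective divisor on
$X'$, possibly zero, which does not contain $Y'$ and satisfies
$\pi^*T\ge[E]$ for all currents $T\in\beta$. Then $\pi^*\beta-\{E\}-t\{Y'\}$
is big and
$$\Delta_t^Y(\beta)=\Delta_t^{Y'}(\pi^*\beta-\{E\}).$$
\end{lemma}

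\begin{proof}
Pullback is a bijection from the currents in $\beta$ to those in
$\pi^*\beta$. It preserves tameness and mass, and
$\nu_{Y'}(\pi^*T)=\nu_Y(T)$. Since $\pi^*Y\ge Y'$, the class
$\pi^*\beta-t\{Y'\}$ is big, so some current in $\pi^*\beta$ dominates
$\omega'+t[Y']$ with $\omega'$ a K\"ahler form. Its Lelong numbers show that
it also dominates $\omega'+t[Y']+[E]$, which proves the first claim.
Likewise, for $T\in\beta$ and $s\in\{0,t\}$ we have $T\ge s[Y]$ if and only
if $\pi^*T\ge s[Y']+[E]$. Now apply \eqref{eq:volG} on $X$ and on $X'$.
\end{proof}

Let $T\ge\delta\omega$ be a K\"ahler current with analytic singularities such
that $Y\not\subset E_T$. By Hironaka's theorem (see \cite{BM}) we can choose
$\pi$, with centers over $E_T$, so that the ideal of $T$ becomes invertible.
Then $\pi^*T=R+[E]$, where $E$ is an effective divisor over $E_T$ and
$R\ge\delta\pi^*\omega$ has bounded potential. Let $\gamma$ be the class of
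$R$. We call $(\pi,\gamma,E,F)$ a \emph{resolution} of $T$. Neither $E$ nor
$F$ contains $Y'$, and by Stokes' theorem
\begin{equation}\label{eq:res}
\gamma^{n-1}\cdot\{Y'\}=\int_{Y'_{\rm reg}}R^{n-1}
=\int_{Y_{\rm reg}\setminus E_T}T^{n-1}.
\end{equation}
The class $\gamma-s\pi^*[\omega]$ is nef for $0\le s\le\delta$. Hence
$\gamma$ is nef and $\gamma-s\{F\}$ is K\"ahler for $0<s\le\delta$.

\section{Step 1: Comparing increments}

\begin{proof}[Proof of Theorem D]
The classes $\alpha$, $\beta$ and $\beta-t\{Y\}$ are big, since
$\alpha-t\{Y\}$ is. Choose smooth forms $\theta\in\alpha$, $\theta'\in\beta$
and write $S=\theta'-\theta+dd^c\phi$. Choose $u\in\PSH(X,\theta)$ and
$v\in\PSH(X,\theta')$ such that
$$\theta+dd^cu-t[Y]\qquad\text{and}\qquad\theta'+dd^cv-t[Y]$$
are currents with minimal singularities in $\alpha-t\{Y\}$ and
$\beta-t\{Y\}$. Adding $S$ to the first gives a current in the class of the
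second. So after subtracting a constant from $u$ we have $u+\phi\le v$. Let
$U$ be a dense Zariski open set on which $u$ and $\phi$, and hence $v$, are
locally bounded.

Take continuous functions $g_k$ on $X$ decreasing to $v$, and put
$$u_k:=P_\theta(g_k-\phi),\qquad v_k:=P_{\theta'}(g_k).$$
Both have minimal singularities by Lemma \ref{lem:env}. Since $u_k+\phi$ is
$\theta'$-psh, the definition of the envelopes gives
\begin{equation}\label{eq:order}
u\le u_k,\qquad v\le v_k,\qquad u_k+\phi\le v_k\le g_k.
\end{equation}
On $U$ the measure $\MA_\theta(u_k)$ is carried by $\{u_k+\phi=g_k\}$, which
by \eqref{eq:order} is contained in $\{u_k+\phi=v_k\}$. Using $S\ge0$ and
then \eqref{eq:contact}, we get on $U$
$$\MA_\theta(u_k)\le\mathbf 1_{\{u_k+\phi=v_k\}}\MA_{\theta'}(u_k+\phi)
\le\MA_{\theta'}(v_k).$$
Thus $\mu_k:=\MA_{\theta'}(v_k)-\MA_\theta(u_k)$ is a \emph{positive} measure
on $U$. Its total mass is $\vol(\beta)-\vol(\alpha)$, by Theorem
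\ref{thm:mass}.

By \eqref{eq:order}, $v_k$ decreases to $v$, and $u_k$ decreases to a
$\theta$-psh function $u_\infty\ge u$ with $u_\infty+\phi\le v$. Hence
$\mu_k$ converges weakly on $U$ to
$\mu:=\MA_{\theta'}(v)-\MA_\theta(u_\infty)$. As $\nu_Y(S)=0$, the inequality
$u_\infty+\phi\le v$ forces $\theta+dd^cu_\infty\ge t[Y]$. So by
\eqref{eq:volG} the mass of $\MA_\theta(u_\infty)$ is at most
$\vol(\alpha-t\{Y\})$, while that of $\MA_{\theta'}(v)$ equals
$\vol(\beta-t\{Y\})$. Positive measures cannot gain mass in a weak limit, so
$$\vol(\beta-t\{Y\})-\vol(\alpha-t\{Y\})\le\mu(U)
\le\liminf_{k\to\infty}\mu_k(U)=\vol(\beta)-\vol(\alpha).$$
Rearranging gives $\Delta^Y_t(\alpha)\le\Delta^Y_t(\beta)$.
\end{proof}

\section{Step 2: The lower bound}

In this section and the next, $\alpha$ and $Y$ are as in Theorem C. Upper and
lower limits are taken as $(\beta,t)\to(\alpha,0+)$, so we may assume that
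$\beta-t\{Y\}$ is big.

\begin{proof}[Proof of Theorem C, lower bound]
Let $T\in\alpha$ be a K\"ahler current with analytic singularities such that
$Y\not\subset E_T$, and let $(\pi,\gamma,E,F)$ be a resolution. Fix a small
$s>0$ and put
$$\kappa_\beta:=\pi^*\beta-\{E+sF\}.$$
The class $\kappa_\alpha=\gamma-s\{F\}$ is K\"ahler, hence so is
$\kappa_\beta-t\{Y'\}$ for $(\beta,t)$ near $(\alpha,0)$. Apply Lemma
\ref{lem:blow} with the zero divisor, and then Theorem D on $X'$ with
$S=[E+sF]$. This gives
$$\Delta_t^Y(\beta)=\Delta_t^{Y'}(\pi^*\beta)\ge\Delta_t^{Y'}(\kappa_\beta).$$
By \eqref{eq:kahler},
$$\liminf\frac{\Delta^Y_t(\beta)}t\ge n\,(\gamma-s\{F\})^{n-1}\cdot\{Y'\}.$$
Let $s\to0$, use \eqref{eq:res}, and take the supremum over $T$. We obtain
$\liminf\Delta^Y_t(\beta)/t\ge n\vol_{X|Y}(\alpha)$.
\end{proof}

\section{Step 3: The upper bound}

\begin{proof}[Proof of Theorem C, upper bound]
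Fix $\epsilon>0$. Apply Theorem \ref{thm:dem} to a current with minimal
singularities in $\alpha+\epsilon[\omega]$. We get a K\"ahler current
$T\in\alpha+2\epsilon[\omega]$ with analytic singularities such that
$T\succeq T'$ for all currents $T'\in\alpha+\epsilon[\omega]$.

Let $\beta$ be so close to $\alpha$ that $\alpha+\epsilon[\omega]-\beta$ is
K\"ahler. Adding a K\"ahler form moves any current in $\beta$ into
$\alpha+\epsilon[\omega]$, so
\begin{equation}\label{eq:less}
T\succeq T'\qquad\text{for all currents }T'\in\beta.
\end{equation}
The case $\beta=\alpha$ shows that $E_T$ misses $K(\alpha)$, so
$Y\not\subset E_T$. Let $(\pi,\gamma,E,F)$ be a resolution of $T$. By
\eqref{eq:less} we have $\pi^*T'\ge[E]$ for all currents $T'\in\beta$, so
Lemma \ref{lem:blow} applies to $E$.

Let $\sigma$ be any K\"ahler class on $X'$. Then $\gamma+\sigma$ is K\"ahler,
and so is
$$(\gamma+\sigma)-(\pi^*\beta-\{E\})
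=\pi^*(\alpha+2\epsilon[\omega]-\beta)+\sigma.$$
Lemma \ref{lem:blow} and Theorem D, now with $S$ a K\"ahler form, give
$$\Delta_t^Y(\beta)=\Delta_t^{Y'}(\pi^*\beta-\{E\})
\le\Delta_t^{Y'}(\gamma+\sigma).$$
Use \eqref{eq:kahler} and then let $\sigma\to0$. In view of \eqref{eq:res},
$$\limsup\frac{\Delta^Y_t(\beta)}t\le n\,\gamma^{n-1}\cdot\{Y'\}
\le n\vol_{X|Y}(\alpha+2\epsilon[\omega]).$$
Letting $\epsilon\to0$ and using \eqref{eq:usc} completes the proof of
Theorem C.
\end{proof}

\begin{proof}[Proof of Corollary A]
We have
$$\vol(\alpha)-\vol\Big(\alpha-t\sum_i\{Y_i\}\Big)
=\sum_i\Delta_t^{Y_i}\Big(\alpha-t\sum_{j<i}\{Y_j\}\Big).$$
The left side depends on the $Y_i$ only through $\sum_i\{Y_i\}$. By
\eqref{eq:main}, the right side divided by $t$ tends to
$n\sum_i\vol_{X|Y_i}(\alpha)$ as $t\to0+$.
\end{proof}

\section{K\"ahler deformations}\label{Sec:def}

We return to the setting of Section \ref{Sec:other}. Let $p:\mathcal Z\to X$
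and $\tau:\mathcal Z\to\mathbb P^1$ be the projections, and let $\omega_{FS}$
be the Fubini-Study form on $\mathbb P^1$. In the equivariant case we average
every smooth form that we choose over $S^1$.

Choose a K\"ahler form $\eta_0$ on $\mathcal Z$, scaled so that
${\eta_0}_{|X_1}\le\omega$. Then $\eta:=\eta_0+p^*(\omega-{\eta_0}_{|X_1})$
is K\"ahler and $\eta_{|X_1}=\omega$. For $c>0$ put
$$\beta:=[\eta]+c\{D\},\qquad T_0:=\eta+c[D]\in\beta.$$
The current $T_0$ shows that $\beta$ is big and that $K(\beta)$ contains
$\mathcal Z\setminus D$.

\subsection{The restricted volume along $Z_0$}

The next lemma, and the idea of proving it by intersecting with the
components of the zero fiber, are from \cite{WN24}.

\begin{lemma}\label{lem:D}
If $c$ is large, then every current $T\in\beta$ satisfies $T\ge[D]$.
\end{lemma}

\begin{proof}
Put $x_0:=-\nu_{Z_0}(T)/m_0$ and $x_i:=c-\nu_{Z_i}(T)/m_i$ for $i>0$. The
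current $T-\sum_j\nu_{Z_j}(T)[Z_j]$ lies in $[\eta]+\sum_jx_jm_j\{Z_j\}$ and
has zero Lelong number along each $Z_i$. By Theorem \ref{thm:dem}, the class
$2[\eta]+\sum_jx_jm_j\{Z_j\}$ contains a current with analytic singularities
whose singular set contains no $Z_i$. Restricting it to $Z_i$ and integrating
against $\eta^{n-1}$ gives
$$(Qx)_i\ge-2m_i\int_{Z_i}\eta^n,\qquad\text{where }
Q_{ij}:=m_im_j\,\{Z_i\}\cdot\{Z_j\}\cdot[\eta]^{n-1}.$$
The matrix $Q$ is symmetric, and its rows sum to zero because
$\sum_jm_j\{Z_j\}=\{X_1\}$. So $\sum_i(Qx)_i=0$, and therefore $Qx$ is
bounded independently of $c$ and $T$.

For $i\ne j$ we have $Q_{ij}\ge0$, with strict inequality when $Z_i$ meets
$Z_j$. Since $y^{\mathsf T}Qy=-\sum_{i<j}Q_{ij}(y_i-y_j)^2$ and the zero
fiber is connected, the kernel of $Q$ consists of the constant vectors. Hence
$|x_i-x_0|\le C$ with $C$ independent of $c$ and $T$. As $x_0\le0$, we get
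$\nu_{Z_i}(T)\ge m_i(c-C)$ for $i>0$, and any $c\ge C+1$ works.
\end{proof}

Fix such a $c$ and a smooth form $\theta\in\beta$. Put $u:=P_\theta(0)$ and
$T_{\min}:=\theta+dd^cu$. Write $T_0=\theta+dd^c\phi$ with $\sup\phi=0$. Then
$\phi\le u\le0$, and $\phi$ is smooth off $D$. In the equivariant case $u$
and $\phi$ are $S^1$-invariant.

\begin{proposition}\label{prop:full}
We have $m_0\int_ZT_{\min}^n=\int_X\omega^n$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:D} and \eqref{eq:volG}, for small $t>0$,
$$\vol(\beta-tm_0\{Z_0\})=\vol(\beta-tm_0\{Z_0\}-t\{D\})
=\vol(\beta-t\{X_1\}).$$
Theorem C therefore gives
$m_0\vol_{\mathcal Z|Z_0}(\beta)=\vol_{\mathcal Z|X_1}(\beta)$. The right
side is at most $\int_X\omega^n$, by Theorem \ref{thm:mass} applied to
$\beta_{|X_1}=[\omega]$, and $T_0$ attains this value.

It remains to check that $\int_ZT_{\min}^n=\vol_{\mathcal Z|Z_0}(\beta)$.
Theorem \ref{thm:mass} on $Z_0$ gives the inequality $\ge$. Conversely, take
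$T\succeq T_{\min}$ in $\beta+\delta[\eta]$ as in Theorem \ref{thm:dem}. Then
Theorem \ref{thm:mass} on $Z_0$ gives
$$\int_ZT_{\min}^n\le\int_Z(T_{\min}+\delta\eta)^n\le\int_ZT^n
\le\vol_{\mathcal Z|Z_0}(\beta+\delta[\eta]),$$
and we let $\delta\to0$ using \eqref{eq:usc}.
\end{proof}

\subsection{Construction of the deformations}

\begin{proof}[Proof of Theorems B' and B]
Choose $M$ with $\phi>-M$ on $\{|\tau|\ge1/2\}$. Let $h$ be a smooth radial
function on $\mathbb P^1$ which vanishes near $0$ and equals $M$ on
$\{|\tau|\ge1/2\}$. Choose $C>0$ with $C\omega_{FS}+dd^ch\ge0$. Then
$$\Omega:=\theta+C\tau^*\omega_{FS}+dd^c\max(u,\phi+h\circ\tau)$$
is positive, and it is $S^1$-invariant in the equivariant case. It equals
$T_{\min}+C\tau^*\omega_{FS}$ near the zero fiber and
$\eta+C\tau^*\omega_{FS}$ near $X_1$. As $\tau^*\omega_{FS}$ vanishes on
fibers, the result follows from Proposition \ref{prop:full}.
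\end{proof}

\begin{proof}[Proof of Theorems A' and A]
Choose $\delta\in(0,1)$ with $(1-\delta)^n>1-\epsilon$. Apply Theorem
\ref{thm:dem} to the current
$(1-\delta)T_{\min}+\delta c[D]\in\beta-\delta[\eta]$. We get a K\"ahler
current $T=\theta+dd^cw\in\beta$ with analytic singularities such that
\begin{equation}\label{eq:T}
T\succeq(1-\delta)T_{\min}+\delta T_0.
\end{equation}

In the equivariant case we may assume that the ideal $\mathcal I$ of $T$ is
$S^1$-invariant. Indeed, by the Noetherian property the invariant ideal
$\sum_{g\in S^1}g^*\mathcal I$ is a finite sum $\sum_jg_j^*\mathcal I$, with
$g_1=1$ say. Replacing $w$ by $\max_jw\circ g_j$ gives a K\"ahler current
with analytic singularities defined by this ideal, and \eqref{eq:T} still
holds.

By \eqref{eq:T} we have $E_T\subset D$. By Theorem \ref{thm:mass} on $Z_0$
and Proposition \ref{prop:full},
$$m_0\int_ZT^n\ge m_0(1-\delta)^n\int_ZT_{\min}^n
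>(1-\epsilon)\int_X\omega^n.$$
Let $(\pi,\gamma,E,F)$ be a resolution of $T$, where
$\pi:\mathcal Z'\to\mathcal Z$ is the canonical principalization of its ideal
\cite{BM,Wlo}. Every automorphism preserving the ideal preserves the
successive centers. So in the equivariant case the centers are
$S^1$-invariant. Being analytic, they are then $\mathbb C^*$-invariant, and
the action lifts to $\mathcal Z'$.

For small $s>0$ choose a K\"ahler form $\Omega'\in\gamma-s\{F\}$. By
\eqref{eq:res} we may assume that
$m_0\int_Z\Omega'^n>(1-\epsilon)\int_X\omega^n$. Since $E$ and $F$ lie over
$D$, we have $\omega=\Omega'_{|X_1}+dd^cf$ for a smooth function $f$ on $X$.
The set
$$W:=\{\tau\in\mathbb C^*:\Omega'_{|X_\tau}+dd^cf>0\}$$
is open and contains $1$. Let $\chi:\mathbb P^1\to[0,1]$ be smooth, with
compact support in $W$ and $\chi(1)=1$. In the equivariant case $W$ is
rotation invariant, and we take $\chi$ radial. Put
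$$\Omega:=\Omega'+dd^c\big((\chi\circ\tau)(f\circ p)\big)
+C\tau^*\omega_{FS}.$$
Over the support of $\chi$ this form is positive along the fibers, by
convexity, and elsewhere it dominates $\Omega'$. Hence it is K\"ahler for
large $C$. It restricts to $\omega$ on $X_1$ and to $\Omega'_{|Z}$ on $Z$,
and it is $S^1$-invariant in the equivariant case.
\end{proof}

\end{document}
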